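\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,latexsym}
\allowdisplaybreaks
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\ha{\mathbb{H}}
\def\EE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\be{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Discrete rough truncated Hilbert transforms]{On the weak type $(1,1)$ of maximal discrete rough truncated Hilbert transforms for $1<\alpha<13/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The maximal truncated Hilbert transform along $[m^\alpha]$ is shown to be of weak type $(1,1)$, uniformly in the top scale, whenever $1<\alpha<13/9$. The pointwise ergodic theorem in $L^1$ along $[m^\alpha]$ is obtained in the same range.
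\end{abstract}
\maketitle

\section{Introduction and Statement of the Results.}

Fix $\alpha>1$ and $\phi\in C_c^\infty(\frac12,2)$. With each $N\in\{1,2,4,\dots\}$ we associate the kernels
\begin{equation*}
\mu_N(x)=\sum_{m\ge1}\phi\Big(\frac mN\Big)\frac{\delta_0(x-[m^\alpha])}{m},\qquad \check\mu_N(x)=\mu_N(-x)
\end{equation*}
on $\zet$, and for $0<\theta<1$, $M\ge1$ we put
\begin{equation*}
H_M^*f(x)=\max_{B\le M}\Big|\sum_{M^\theta\le N\le B}(\mu_N-\check\mu_N)*f(x)\Big|.
\end{equation*}
Paluszy\'nski and Zienkiewicz \cite{PZ}, continuing \cite{PZ1}, \cite{PZ2}, proved that $H_M^*$ satisfies a weak type $(1,1)$ bound independent of $M$ if $\alpha\le1.001$. We extend their theorem to all $\alpha<13/9=1.444\dots$, with an explicit dependence on $\theta$.

\begin{theorem}\label{theorem}
Let $1<\alpha<\frac{13}9$. There is $C=C(\alpha,\phi)$ such that for all $0<\theta<1$, $M\ge1$, $\lambda>0$ and $f\in\ell^1(\zet)$
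\begin{equation*}
|\{x:H_M^*f(x)>\lambda\}|\le C\log\log\frac{16}\theta\cdot\frac{\|f\|_{\ell^1}}\lambda .
\end{equation*}
\end{theorem}

The proof has two further consequences.

\begin{corollary}\label{ergodic}
Let $1<\alpha<\frac{13}9$. The operator $f\mapsto\sup_{B\ge1}\frac1B\sum_{m\le B}|f(\cdot-[m^\alpha])|$ is of weak type $(1,1)$. If $\mathsf T$ is a measure preserving map of a probability space and $f\in L^1$, then $\frac1B\sum_{m\le B}f\circ\mathsf T^{[m^\alpha]}$ converges almost everywhere.
\end{corollary}

\begin{corollary}\label{restricted}
Let $1<\alpha<\frac{13}9$. The operator $\ha^*f=\sup_B|\sum_{N\le B}(\mu_N-\check\mu_N)*f|$ is of restricted weak type $(1,1)$.
\end{corollary}

Corollary \ref{restricted} is in \cite{PZ} for $\alpha\le1.001$. Corollary \ref{ergodic} was proved by Urban and Zienkiewicz \cite{UZ} for $\alpha<1.001$, by Mirek \cite{M} for $\alpha<30/29$, and by Krause and Sun \cite{KS} for $\alpha<7/6$. The last range is quoted as the best known one in \cite{BCK}.

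These papers rest on an asymptotic formula, for each individual $d$, for the number of solutions of $[m^\alpha]-[n^\alpha]=d$ with $m,n\sim N$. This is a count of lattice points near a curve, with main term $N^{2-\alpha}$. On this route van der Corput's error term $N^{2/3}$ corresponds to $\alpha<4/3$, and Huxley's $N^{131/208}$ \cite{H} to $\alpha<1.3702$. (See \cite{W} for the use of Huxley's bound in a related pair correlation problem.) We prove instead a formula which holds on average over the differences of an arbitrary set of $N^{\alpha-1}$ integers, Lemma \ref{main}.

As in the method of Bombieri, Iwaniec and Mozzochi \cite{BI}, \cite{IM}, we cut the curves into arcs and separate a mean value estimate from a count of coincidences between arcs. Our mean value is taken over the space of affine lattices, which was used for points near a parabola by Elkies and McMullen \cite{EM}. We estimate it by applying the decoupling theorem of \cite{BDG} in many small steps, as in \cite{PS}, while keeping track of multiplicities as in the refined decoupling of \cite{GIOW}, \cite{DGW}. In passing to Theorem \ref{theorem} we use the $\ell^2$ method of \cite{C}, \cite{UZ}. The splitting of $f$ according to the size of $N/f$, and the use of positivity to reduce the number of truncation points, are taken from \cite{PZ}.

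\section{Definitions.}

Throughout, $1<\alpha<13/9$ and $e(t)=e^{2\pi it}$. Since $\phi$ is a linear combination of nonnegative test functions, we assume $\phi\ge0$. The smooth counterpart of $\mu_N$ is
$\sigma_N(x)=\phi(x^{1/\alpha}/N)/(\alpha x)$ for $x>0$, extended by $0$. We fix $\chi=1_{[-1/2,1/2)}*\chi_0$, where $0\le\chi_0\in C_c^\infty(-\frac14,\frac14)$ and $\int\chi_0=1$. Thus $\int\chi=1$, $\chi=1$ on $[-\frac14,\frac14]$, and $\chi$ is supported in $(-1,1)$.

\medskip\noindent{\bf Constants.}
Let $\epsilon>0$ be sufficiently small in terms of $\alpha$. Given $N$, let $K$ be the power of $2$ in $[N^\epsilon,2N^\epsilon)$, and put
\begin{equation*}
\Theta=K^4,\qquad \tau=\Theta^{-6}.
\end{equation*}
Up to the end of the proof of Lemma \ref{main} there is a further parameter $\kappa\ge2$. There $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le C\kappa^CY$, with $C$ independent of $N$ and $\kappa$ but allowed to depend on $\alpha$ and $\epsilon$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$, and $X\lessapprox Y$ if $X\lesssim\Theta^CY$ with an \emph{absolute} exponent $C$. We assume that $N$ exceeds a large fixed power of $\kappa$, so that each of the finitely many implied constants is less than $K^{1/10}$. For smaller $N$ Lemma \ref{main} is trivial.

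\medskip\noindent{\bf Lattice sums.}
For $N^\epsilon\le G\le N^{\alpha-1}$ and $p=(n,m)$ let
\begin{equation*}
P(p)=GN^{1-\alpha}(m^\alpha-n^\alpha).
\end{equation*}
Let $W$ be supported in $[1/\kappa,\kappa]^2$, and let $\Phi$ be a function on $\er$. We always assume that each derivative of $W$ and each Schwartz seminorm of $\Phi$ is $\lesssim1$, with $C$ depending on the order. We define
\begin{equation*}
S_\Phi(d)=\sum_{p\in\zet^2}W\Big(\frac pN\Big)\Phi(P(p)-d),\qquad
E_\Phi(d)=S_\Phi(d)-\int_{\er^2}W\Big(\frac pN\Big)\Phi(P(p)-d)\,dp .
\end{equation*}
Taking $n$ and $P$ as variables, we see that the last integral equals
\begin{equation}\label{volume}
\int\Phi(z)\mathcal V(d+z)\,dz,\qquad\text{where } |\mathcal V|\lesssim N/G,\quad|\mathcal V'|\lesssim G^{-2}.
\end{equation}
The curve $P=d$ is the graph of $F_d(n)=(n^\alpha+dN^{\alpha-1}/G)^{1/\alpha}$. If $0<d\lesssim NG$, $D\approx NG/d$ and $n\approx N$, then $F=F_d$ and $P_m=\partial_mP$ satisfy $F\approx N$, $P_m\approx G$ and
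\begin{equation}\label{curve}
\frac Fn-1\approx1-F'\approx\frac1D,\qquad F''\approx\frac1{ND},\qquad |F^{(j)}|\lesssim\frac{N^{1-j}}D\quad(j\ge2).
\end{equation}
A complex measure $\pi$ on $\er$ is called \emph{$G$-admissible} if its total variation $\|\pi\|$ is at most $1$ and $|\pi|([z,z+1))\le1/G$ for every $z$. We abbreviate
\begin{equation*}
\langle S;\pi_1,\pi_2\rangle=\iint S(z_1-z_2)\,d\pi_1(z_1)\,d\pi_2(z_2).
\end{equation*}

\medskip\noindent{\bf Affine lattices.}
For $L>0$ consider all translates $\Lambda$ of lattices of covolume $L$ in $\er^2$. They carry a probability measure invariant under $SL_2(\er)\ltimes\er^2$, with expectation $\EE$. Averaging over translations gives $\EE\,\#(\Lambda\cap\Omega)=|\Omega|/L$. We put $h(x,y)=y-x^2/2$ and
\begin{equation*}
\ell(\Lambda,x)=\min_{0\ne v\in\Lambda-\Lambda}\big(|v_1|+|v_2-xv_1|\big),\qquad
\omega(\Lambda,x)=\min\Big\{1,\Big(\frac{\ell(\Lambda,x)}\tau-1\Big)_+\Big\}.
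\end{equation*}
The weight $\omega$ discards long rows of lattice points tangent to the parabola $h=0$. Let $R\le N$ be a power of $K$, let $K^{-1/2}\le|\xi|\le K$, and let $\varphi(t)=e(\xi t)\chi(t/\Theta)$. We define
\begin{gather*}
\zeta(x,y)=\chi(x/R)\,\varphi(h(x,y)),\qquad \rho=R/L,\\
Z^0(\Lambda)=\sum_{(x,y)\in\Lambda}\zeta(x,y),\qquad Z(\Lambda)=\sum_{(x,y)\in\Lambda}\omega(\Lambda,x)\zeta(x,y),\\
\cN(\Lambda)=\rho+\#\big(\Lambda\cap\{|x|\le2R,\ |h|\le\Theta^2\}\big),\qquad \cF=|Z|^{12}\cN^{-5}.
\end{gather*}
All estimates will be uniform in $\xi$. An affine map is \emph{$t$-small} if, in the coordinates $(x/R,y/R^2)$, its six coefficients differ from those of the identity by at most $t/R^2$.

\medskip
We will use two known results. Let $\gamma(t)=(t,t^2,t^3)$.

\begin{lemma}[{\cite{BDG}; for this form see \cite[Theorem 1.2]{GLYZ}}]\label{dec}
If $\widehat{Y_j}$ is supported in the $K^{-3}$-neighbourhood of $\gamma([\frac jK,\frac{j+1}K])$, $0\le j<K$, then for every $\delta>0$
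\begin{equation*}
\Big\|\sum_jY_j\Big\|_{L^{12}(\er^3)}\le C_\delta K^\delta\Big(\sum_j\|Y_j\|_{L^{12}(\er^3)}^2\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{lemma}[{\cite[Theorem 2]{RS}}]\label{RS}
The inequality $|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha|\le\delta V^\alpha$ has $\lesssim V^\epsilon(V^2+\delta V^4)$ solutions in integers $n_i\approx V$.
\end{lemma}

In \cite{RS} the $n_i$ lie in one dyadic interval. The count is comparable to a fourth moment of an exponential sum, so the above version follows by Minkowski's inequality.

\section{Lemmas.}

Our first goal is a mean value estimate for $Z$.

\begin{lemma}\label{stable}
\begin{enumerate}[1.]
\item A set $\{|x-x_0|\le1,\ |h|\lesssim\Theta\}$ contains $\lesssim\Theta^{13}$ points $(x,y)\in\Lambda$ with $\ell(\Lambda,x)\ge\tau/2$.
\item Let $g$ be $t$-small, $t\le R^{1/2}$. Let $|x|\le4R$, $|y|\le16R^2$ and $(x',y')=g(x,y)$. Then
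\begin{gather*}
x'=x+O(t/R),\qquad h(x',y')=h(x,y)+O(t),\\
\ell(g\Lambda,x')=(1+O(t/R))\,\ell(\Lambda,x),\qquad \omega(g\Lambda,x')=\omega(\Lambda,x)+O(t/R).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{hdiff}
h((x,y)+v)-h(x,y)=v_2-xv_1-v_1^2/2 .
\end{equation}
So two of the points in part 1 differ by at least $\tau/8$ in $x$ or in $h$, which gives the bound.

The first two claims of part 2 are immediate. Put $\|v\|=|v_1|+|v_2-xv_1|$, so that $|v_2|\lesssim R\|v\|$. The image $v'$ of $v$ under the linear part of $g$ satisfies $v_1'-v_1=O(tR^{-2}\|v\|)$ and $v_2'-v_2=O(tR^{-1}\|v\|)$. Hence $|v_1'|+|v_2'-x'v_1'|=(1+O(t/R))\|v\|$. Finally, $\omega$ is a Lipschitz function of $\log\ell$.
\end{proof}

\begin{lemma}\label{mean}
We have $\EE\,\cF\lessapprox\rho$, uniformly in $L$.
\end{lemma}
\begin{proof}
For a half-open interval $I$ and $j\ge1$ let
\begin{gather*}
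Z_I(\Lambda)=\sum_{(x,y)\in\Lambda,\ x\in I}\omega(\Lambda,x)\varphi(h(x,y)),\\
\Omega_{I,j}=\{\operatorname{dist}(x,I)\le j,\ |h|\le10j\Theta\},\qquad \cN_{I,j}(\Lambda)=|I|/L+\#(\Lambda\cap\Omega_{I,j}).
\end{gather*}
For $1\le k\le1/\epsilon$ and $|I|=K^k$ put $Q_k=\EE\,|Z_I|^{12}\cN_{I,2k}^{-5}$. The maps $(x,y)\mapsto(x+s,y+sx+s^2/2)$ preserve $h$, $\ell$ and $\EE$, so $Q_k$ does not depend on the position of $I$. The function $Z$ is an average of functions $Z_I$ with $|I|=R$ and $\cN_{I,2k}\le\cN$. By convexity it is enough to prove $Q_k\lessapprox K^k/L$.

Note that $\EE\,\cN_{I,j}\lesssim\Theta|I|/L$ for $j\lesssim1$. Consequently, for any function $X$,
\begin{equation}\label{harmless}
|X|\lessapprox\min(1,\cN_{I,j})\quad\Longrightarrow\quad\EE\,|X|^{12}\cN_{I,j}^{-5}\lessapprox|I|/L .
\end{equation}
With part 1 of Lemma \ref{stable} this settles the case $k\le8$.

Let $k\ge9$, $R=K^k$, $I=[0,R)$, and split $I$ into $K$ equal intervals $J$. For $a\in\er^3$, $|a|\le2\Theta$, let $g_a\in SL_2(\er)$ be given in the coordinates $(x/R,y/R^2)$ by
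\begin{equation*}
\exp\bigg(R^{-2}\begin{pmatrix}-2a_2/3&-2a_3\\ a_1&2a_2/3\end{pmatrix}\bigg).
\end{equation*}
This map is $O(\Theta)$-small. On $\Omega_{I,2k}$ we have $y=x^2/2+O(\Theta)$, and expanding the exponential gives
\begin{equation}\label{linear}
h(g_a(x,y))=h(x,y)+a\cdot\gamma(x/R)+O(\Theta^2/R^2).
\end{equation}
In particular $g_a^{\pm1}\Omega_{J,j}\subset\Omega_{J,j+1}$ for $j<2k$, and likewise for $I$. Fix $\Lambda$ and write $n_I=\cN_{I,2k-1}(\Lambda)$, $n_J=\cN_{J,2k-1}(\Lambda)$. Then
\begin{equation}\label{mult}
n_I\le\cN_{I,2k}(g_a\Lambda),\qquad n_J\ge\cN_{J,2k-2}(g_a\Lambda),\qquad\sum_Jn_J\le3n_I .
\end{equation}

We compare $Z_J(g_a\Lambda)$, term by term, with
\begin{equation*}
Y_J(a)=\sum_{(x,y)\in\Lambda,\ x\in J}\omega(\Lambda,x)\,\varphi\big(h(x,y)+a\cdot\gamma(x/R)\big).
\end{equation*}
Only points of $\Lambda\cap\Omega_{I,1}$ with $\ell\ge\tau/2$ contribute to either sum. By Lemma \ref{stable} there are $\lessapprox R$ of them, and for $\lessapprox1$ of them $x$ is within distance $1$ of an endpoint of $J$. For each remaining point the two terms differ by $\lessapprox1/R$, by \eqref{linear} and Lemma \ref{stable}. If there is any such point at all, then $n_I\ge1$. Therefore
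\begin{equation}\label{compare}
|Z_J(g_a\Lambda)-Y_J(a)|\lessapprox\min(1,n_I).
\end{equation}

Multiply $Y_J$ by a fixed smooth function of $a/\Theta$, equal to $1$ for $|a|\le\Theta$ and to $0$ for $|a|\ge2\Theta$. Each term becomes $e(\xi a\cdot\gamma(x/R))$ times a uniformly smooth bump function of $a/\Theta$. Cut its Fourier transform off smoothly at distance $K^{-7/2}=K^{1/2}/\Theta$ from $\xi\gamma(x/R)$. This changes the term by $O(1/N)$ in $L^{12}$. As $K^{-7/2}\le|\xi|K^{-3}$, Lemma \ref{dec} applies to the truncated sums after a dilation by $\xi$. Put
\begin{equation*}
A_I^{12}=\Theta^{-3}\int_{|a|\le\Theta}|Z_I(g_a\Lambda)|^{12}da,\qquad A_J^{12}=\Theta^{-3}\int_{|a|\le2\Theta}|Z_J(g_a\Lambda)|^{12}da .
\end{equation*}
Using \eqref{compare} on both sides, we obtain $A_I\lesssim K^{\epsilon/12}(\sum_JA_J^2)^{1/2}+X$ with $X\lessapprox\min(1,n_I)$. By H\"older's inequality
\begin{equation*}
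\Big(\sum_JA_J^2\Big)^6\le\Big(\sum_Jn_J\Big)^5\sum_JA_J^{12}n_J^{-5}.
\end{equation*}
Thus $A_I^{12}n_I^{-5}\lesssim K^\epsilon\sum_JA_J^{12}n_J^{-5}+X^{12}n_I^{-5}$. We take expectations and use \eqref{mult}, \eqref{harmless} and the invariance of $\EE$ under $g_a$. The result is
\begin{equation*}
Q_k\lesssim K^{1+\epsilon}Q_{k-1}+\Theta^CK^k/L
\end{equation*}
with $C$ absolute. There are at most $1/\epsilon$ steps, so the factors $K^\epsilon$ accumulate to at most $K$.
\end{proof}

We turn to the sums $S_\Phi$. Small $d$ will be handled by van der Corput's method.

\begin{lemma}\label{vdc}
For every real $d$
\begin{equation*}
|E_\Phi(d)|\lesssim\frac N{(1+|d|)^2}+\frac{N/G}{(1+|d|/G)^2}+|d|^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $|d|\le G$. The integral \eqref{volume} is $O(N/G)$, and the terms $m=n$ give $O(N|\Phi(-d)|)$. On a line $m=n+j$ with $j\ne0$ we have $|P|\approx|j|G$ and $|\frac d{dn}P|\approx|j|G/N$. So $O(1)$ such lines contribute $O(N/G)$ each, and the others are negligible by the decay of $\Phi$.

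By symmetry and the decay of $\Phi$ it remains to consider $G\le d\lesssim NG$, and we may cut $\Phi$ off smoothly to $[-d/2,d/2]$. Put $D=NG/d$. By Poisson's formula $E_\Phi(d)=\sum_{(k,l)\ne0}I_{k,l}$, where
\begin{equation*}
I_{k,l}=\int W(p/N)\Phi(P(p)-d)\,e(-kn-l(m-n))\,dp .
\end{equation*}
If $|l|>G$, we first integrate by parts twice in $m$. Then we substitute $m=F_{d+z}(n)$ and integrate in $n$ for fixed $z$, using \eqref{curve}. We see that $(1+|l|/G)^2|I_{k,l}|$ is
\begin{equation*}
\lesssim\frac NG\Big(\frac{N|l|}D\Big)^{-2}\ \text{ if }k=0,\qquad
\lesssim\frac1G\Big(\frac{ND}{|l|}\Big)^{1/2}\ \text{ if }0<|k|\lesssim\frac{|l|}D,
\end{equation*}
and $\lesssim\frac NG(N|k|)^{-2}$ otherwise. The second bound is the second derivative test, and the other two come from integration by parts. The three ranges contribute $O(\frac NG(d/G)^{-2})$, $O(d^{1/2})$ and $O(1/N)$, respectively.
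\end{proof}

In Lemmas \ref{frame}--\ref{osc} we consider $d\approx T$, where
\begin{equation}\label{standing}
T\lesssim NG,\qquad L:=\frac{T^{1/2}G}N\ge\frac1\Theta,\qquad D:=\frac{NG}T .
\end{equation}
We let $R$ be the power of $K$ with $\tau T/\Theta<R^4\le\tau T$. Since $G\le N^{4/9}$, we have $T\ge N^{10/9}\Theta^{-2}$ and $G\gtrsim N^{1/3}\Theta^{-1}$. We also note that $RT^{-1/2}=\rho G/N\le\Theta^{-20}$.

Let $d_k=kR^2$, for those integers $k$ for which $d_k\in[T/4,4T]$. For $s\approx N$ we write $F=F_{d_k}$ and
\begin{gather*}
q=(s,F(s)),\qquad\be=\frac q{\alpha d_k},\qquad c=(LF''(s))^{1/3}\approx\frac{T^{1/2}}N,\\
\beta=\frac{F'''(s)}{3cF''(s)}=O(T^{-1/2}),\qquad\nu=\frac{cP_m(q)}L\approx1 .
\end{gather*}
By Euler's identity $\nabla P(q)\cdot\be=1$. We put
\begin{equation*}
U(\beta,c,\varsigma)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\begin{pmatrix}c&0\\0&L/c\end{pmatrix}\begin{pmatrix}1&0\\-\varsigma&1\end{pmatrix},\qquad U=U(\beta,c,F'(s)),
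\end{equation*}
and $\Lambda_{k,s,u}=U(\zet^2-q-u\be)$ for $|u|\le R^2$. Let $\cS_k$ be the set of $s$ for which $q/N\in[1/\kappa,\kappa]^2$. The next lemma says that $U$ turns arcs of all the curves $P=d_k+u$ into translates of one parabola.

\begin{lemma}\label{frame}
Let $p=q+u\be+w$ and $Uw=(x,y)$. If $|x|\le4R$ and $|y|\le16R^2$, then $x=cw_1+O(1)$, $|p-q|\lesssim NRT^{-1/2}$, and
\begin{equation}\label{parab}
P(p)-d_k-u=\nu h(x,y)\big(1+O(RT^{-1/2})\big)+O(\tau).
\end{equation}
The assumption on $(x,y)$ holds if $|cw_1|\le R$ and $|P(p)-d_k-u|\le\Theta^3$.
\end{lemma}
\begin{proof}
Put $x_0=cw_1$. Then $x=x_0+\beta y$ and $y=(L/c)(w_2-F'(s)w_1)$, which gives the first two claims. Let $u=0$. By Taylor's formula and \eqref{curve}
\begin{equation}\label{taylor}
(L/c)(m-F(n))=y-x_0^2/2-\beta x_0^3/2+O(R^4/T).
\end{equation}
Since $h=y-x_0^2/2-\beta x_0y+O(R^4/T)$, the right side is $(1+\beta x_0)h+O(R^4/T)$. Also $P(p)-d_k=P_m(q)(1+O(RT^{-1/2}))(m-F(n))$, and \eqref{parab} follows.

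For general $u$ put $t=1+u/(\alpha d_k)=1+O(R^2/T)$. Then $P(p)=t^\alpha P(q+w/t)$, $t^\alpha d_k=d_k+u+O(R^4/T)$, and $h(Uw/t)=h(Uw)+O(R^4/T)$. This reduces \eqref{parab} to the case $u=0$. The last claim follows from \eqref{taylor}, which only requires $x_0=O(R)$, applied to the point $q+w/t$.
\end{proof}

\begin{lemma}\label{cusp}
For all $k$ and $u$ we have $\int_{\cS_k}|Z^0-Z|(\Lambda_{k,s,u})\frac{ds}N\lesssim\Theta^{-3}\rho$.
\end{lemma}
\begin{proof}
Let $d=d_k+u$, and suppose that $p\in\zet^2$ contributes to $Z^0-Z$ for some $s$. Then there is a primitive $v=(r,r')\in\zet^2$ such that $Uv=(v_1,v_2)$ satisfies $|v_1|+|v_2-xv_1|<2\tau$. Thus $c|r|=|v_1-\beta v_2|\lesssim\tau$. By \eqref{hdiff} and \eqref{parab},
\begin{equation}\label{segment}
|r|\lesssim\tau NT^{-1/2},\qquad|m-F_d(n)|\lesssim\Theta/G\ \text{ on the segment }[p-v,p+v].
\end{equation}
In particular $r\neq0$, and we may take $r>0$. A given $p$ contributes only for $s$ in a set of measure $\lesssim NRT^{-1/2}=\rho G$. So it suffices to show that \eqref{segment} is possible for $\lesssim\tau\Theta^3N/G$ points $p$.

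Let $g(t)=rF_d(t)-r't$, so that $g''\approx r/(ND)$. For $p=(n,m)$ let $j=rm-r'n$. On $[n,n+r]$ we have $|g-j|\le\delta$, where $\delta\approx r\Theta/G$. By the mean value theorem and $rg''\lesssim1/G$, also $|g'|\lesssim\Theta/G$ there. As $\Theta/G$ is much smaller than $1/D$, \eqref{curve} gives $0<r-r'\lesssim r/D$. Hence there are $\lesssim r/D$ vectors $v$ with a given $r$.

Fix $v$. All the intervals $[n,n+r]$ lie in an interval $\mathcal J$ of length $\lesssim\Theta ND/(rG)$. Those with the same $j$ do not overlap, because $v$ is primitive. So the number of points $p$ is at most
\begin{equation*}
\frac1r\int_{\mathcal J}\#\{j\in\zet:|g(t)-j|\le\delta\}\,dt\lesssim\frac1r\Big(\delta|\mathcal J|+\Big(\frac{\delta ND}r\Big)^{1/2}\Big)\lesssim\frac{\Theta^3NT^{-1/2}}r .
\end{equation*}
The first inequality is clear if $\delta\ge1/4$. Otherwise split $\mathcal J$ at the minimum of $g$. On each side, the first component of $\{\operatorname{dist}(g,\zet)\le\delta\}$ has length $\lesssim(\delta ND/r)^{1/2}$. By convexity each later component is at most $4\delta$ times as long as the gap before it. The second inequality uses $L\ge1/\Theta$.

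Summing over $v$ we get $\lesssim\tau\Theta^3N^2/(TD)=\tau\Theta^3N/G$.
\end{proof}

For a measure $\pi$ on an interval of length $R^2$ we count coincidences by
\begin{equation*}
\cE_{k,s}(\pi)=\iint\#\big\{v\in\zet^2:U(v-(u-u')\be)\in[-\tfrac1R,\tfrac1R]\times[-1,1]\big\}\,d|\pi|(u)\,d|\pi|(u').
\end{equation*}
This quantity does not change when $\pi$ is translated or reflected.

\begin{lemma}\label{energy}
If such a measure $\pi$ is $G$-admissible, then
\begin{equation*}
\int_{\cS_k}\cE_{k,s}(\pi)\frac{ds}N\lessapprox\frac{\|\pi\|}G\Big(D^{1/2}+\Big(\frac{DG\|\pi\|}L\Big)^{1/2}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume $\pi\ge0$. Write vectors as $w=\psi_w(s)\be+\eta_w(s)(1,F'(s))$, so that $\psi_w=\nabla P(q)\cdot w$. If $Uw\in[-\frac1R,\frac1R]\times[-1,1]$, then $|\psi_w|\lesssim1$ and $|\eta_w|\lesssim b$, where
\begin{equation}\label{b}
b=\frac N{RT^{1/2}}\lessapprox(D/L)^{1/2}\lessapprox D^{1/2}.
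\end{equation}
Let $b'=\min(b,b_0)$ with a small $b_0\approx1$, and let $\Pi=\{|\psi|\le1,|\eta|\le b'\}$. Let $\cE'(s)$ be defined as $\cE_{k,s}(\pi)$, but with the condition $v-(u-u')\be\in\Pi$. The corresponding quantity for any translate of $\frac12\Pi$ is $\lesssim\cE'(s)$. Indeed, $1_{\Pi/2}\lesssim|\Pi|^{-1}1_{\Pi/2}*1_{\Pi/2}\le1_\Pi$, and an autocorrelation on $\er^2/\zet^2$ is largest at the origin. By covering, $\cE_{k,s}(\pi)\lesssim(b/b')\cE'(s)$. In view of \eqref{b} it is enough to prove
\begin{equation}\label{small}
\int_{\cS_k}\cE'(s)\frac{ds}N\lessapprox\frac{\|\pi\|}G+b'\|\pi\|\Big(\frac{\|\pi\|}G\Big)^{1/2}.
\end{equation}

The vector $v=0$ gives the first term. Suppose that $v=(r,r')\ne0$ contributes for some $s$. Then $|\eta_v|\le b_0$ and $|\psi_v|\le2R^2$. With $t=\psi_vs/(\alpha d_k)$ we have
\begin{equation*}
r=t+\eta_v,\qquad r'-r=t(F/s-1)+\eta_v(F'-1).
\end{equation*}
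For small $b_0$ this forces $|t|\gtrsim1$. We may assume $t>0$, the other case being symmetric. By \eqref{curve}, $r\approx t\lesssim NT^{-1/2}\le\Theta G$ and $r'-r\approx r/D$. So there is $s_v\approx N$ with $F(s_v)/s_v=r'/r$. Next,
\begin{equation*}
\eta_v=\frac{rs\,(r'/r-F/s)}{sF'-F},\qquad\psi_v'=-\eta_vF''P_m(q).
\end{equation*}
The second identity is obtained by differentiating the decomposition of $v$ in $s$ and applying $\nabla P(q)$. Since $(F/s)'=(sF'-F)/s^2$, for $V\le r<2V$ we get
\begin{equation*}
|\eta_v(s)|\approx V|s-s_v|/N,\qquad|\psi_v'(s)|\approx VT|s-s_v|/N^3 .
\end{equation*}
Let $u_v=\psi_v(s_v)$. It follows that the image of $1_{\{|\eta_v|\le b'\}}ds/N$ under $s\mapsto\psi_v(s)-u_v$ has density $\lesssim(VT|z|/N)^{-1/2}$, supported in $|z|\lesssim(VT/N)(b'/V)^2$. This majorant does not depend on $v$, and its integral is $\lesssim b'/V$. So the vectors with $V\le r<2V$ contribute to \eqref{small}
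\begin{equation*}
\lesssim\|\pi\|\frac{b'}V\sup_z\sum_v\pi([z+u_v-1,z+u_v+1])\lesssim\|\pi\|\frac{b'}V\Big(\frac{\|\pi\|}G\Big)^{1/2}\mathcal P^{1/2}.
\end{equation*}
Here $\mathcal P$ is the number of pairs $v,\tilde v$ with $|u_v-u_{\tilde v}|\le1$, and we used the Cauchy--Schwarz inequality over unit intervals.

By homogeneity $u_v=\alpha d_k^{1-1/\alpha}P(v)^{1/\alpha}\approx VT/N$, while $r'^\alpha-r^\alpha\approx V^\alpha/D$. For a pair counted by $\mathcal P$ the two values of $r'^\alpha-r^\alpha$ therefore differ by $\lesssim V^\alpha/(VG)$. Lemma \ref{RS} gives $\mathcal P\lesssim V^\epsilon(V^2+V^3/G)\lessapprox V^2$. Summing over dyadic $V$ we obtain \eqref{small}.
\end{proof}

We now combine these estimates. Let $r^+(d)$ be the number of integer points $p$ in $[N/(2\kappa),2\kappa N]^2$ with $|P(p)-d|\le\Theta^3$.

\begin{lemma}\label{osc}
Assume \eqref{standing}. Let $\widehat\Phi=0$ on $[-\frac12,\frac12]$, let $\vartheta\in C_c^\infty(\frac12,2)$ be fixed, and let $\pi_1,\pi_2$ be $G$-admissible. Then
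\begin{equation*}
|\langle\vartheta(\cdot/T)S_\Phi;\pi_1,\pi_2\rangle|\lesssim\Theta^{-2}\frac NG(\|\pi_1\|+\|\pi_2\|)+\Theta^{-5}\langle r^+;|\pi_1|,|\pi_2|\rangle .
\end{equation*}
\end{lemma}
\begin{proof}
{\it Step 1: reduction to arcs.} Let $d=d_k+u$, $|u|\le R^2$. The points not counted by $r^+(d)$ contribute $O(1)$ to $S_\Phi(d)$. For the others we insert the factor
\begin{equation*}
\int_{|s-n|\le n/2}\frac cR\,\chi\Big(\frac{cw_1}R\Big)ds=1+O(RT^{-1/2}),\qquad w_1=n-\Big(1+\frac u{\alpha d_k}\Big)s .
\end{equation*}
This identity holds because $\frac d{ds}\log c=O(1/N)$. By Lemma \ref{frame}, $\vartheta(d/T)S_\Phi(d)$ equals
\begin{equation*}
\int_{\cS_k}\frac cR\,\vartheta\Big(\frac{d_k}T\Big)W\Big(\frac qN\Big)\sum_{(x,y)\in\Lambda_{k,s,u}}\chi\Big(\frac xR\Big)\chi\Big(\frac h\Theta\Big)\Phi(\nu h)\,ds+O(\tau r^+(d)+1).
\end{equation*}
Write $\Phi(\nu h)=\int\nu^{-1}\widehat\Phi(\xi/\nu)e(\xi h)\,d\xi$. The integrand is $O((1+|\xi|)^{-2})$ and vanishes for $|\xi|<K^{-1/2}$. The part $|\xi|>K$ is $O(\tau)$ and goes into the error term.

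Let $\pi_{1,i}$, $\pi_{2,i}$ be the restrictions of $\pi_1,\pi_2$ to $[iR^2,(i+1)R^2)$, and put
\begin{equation*}
\Sigma=\sum_{i,j}\int_{\cS_k}\Big|\iint Z^0(\Lambda_{k,s,u})\,d\pi_{1,i}(z_1)\,d\pi_{2,j}(z_2)\Big|\frac{ds}N .
\end{equation*}
Here $k=i-j$, $u=z_1-z_2-d_k$, and only pairs with $d_k\in[T/4,4T]$ occur. Since $cN/R\approx N/(G\rho)$, it suffices to prove, uniformly in $\xi$, that
\begin{equation}\label{goal}
\Sigma/\rho\lesssim\Theta^{-2}(\|\pi_1\|+\|\pi_2\|)+\Theta^{-5}\frac GN\langle r^+;|\pi_1|,|\pi_2|\rangle .
\end{equation}
We call a piece $\pi_{1,i}$ or $\pi_{2,j}$ \emph{heavy} if its norm exceeds $\Theta^{C_1}LD/G$, and \emph{light} otherwise. The absolute constant $C_1$ is chosen in Step 2.

\smallskip
{\it Step 2: both pieces are heavy.} We have
\begin{equation*}
\widehat\zeta(l)=\Theta\widehat\chi(\Theta(l_2-\xi))\int\chi(x/R)\,e(-l_1x-l_2x^2/2)\,dx .
\end{equation*}
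The first factor is $\lessapprox(1+|l_2|)^{-4}$, and it is $O(1/R)$ if $|l_2|\le\frac12K^{-1/2}$. The integral is $\lesssim\min(R,|l_2|^{-1/2})$, and it is $\lesssim l_1^{-2}$ if $|l_1|\ge2R(1+|l_2|)$. The function $\varpi(t)=(1-|t|)_+^2$ has $\widehat\varpi(l)\approx(1+|l|)^{-2}$. Hence $|\widehat\zeta(l)|\lessapprox\widehat\varpi(l_1/R)\widehat\varpi(l_2)$. By Poisson's formula the double integral in $\Sigma$ is
\begin{equation*}
\lessapprox\frac1L\sum_{l\in(U\zet^2)^*}\widehat\varpi(l_1/R)\widehat\varpi(l_2)\,|\widehat{\pi_{1,i}}(l\cdot U\be)|\,|\widehat{\pi_{2,j}}(-l\cdot U\be)| .
\end{equation*}
Apply the Cauchy--Schwarz inequality, and then Poisson's formula to each factor. This gives the bound $R\,\cE_{k,s}(\pi_{1,i})^{1/2}\cE_{k,s}(\pi_{2,j})^{1/2}$. For a heavy piece $\pi$, Lemma \ref{energy} says that $\int\cE_{k,s}(\pi)\,ds/N\lessapprox\Theta^{-C_1/2}\|\pi\|^2/L$. So these pairs contribute $\lessapprox\Theta^{-C_1/2}\rho\|\pi_1\|\|\pi_2\|$ to $\Sigma$. We fix $C_1$ so large that this is allowed by \eqref{goal}.

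\smallskip
{\it Step 3: one piece is light.} We treat the pairs with $\pi_{1,i}$ light. The case of light $\pi_{2,j}$ is the same with $z_1$ and $z_2$ interchanged. By Lemma \ref{cusp} we may replace $Z^0$ by $Z$. We move the absolute value inside and fix $z_2$. We are left with
\begin{equation}\label{light}
\sum_k\int_{\cS_k}\int|Z(\Lambda_{k,s,u})|\,d\pi^k(u)\frac{ds}N,
\end{equation}
where the $\pi^k$ are translates of the light measures $|\pi_{1,i}|$. Since $\sum_k\|\pi^k\|\le1$, Lemma \ref{energy} gives
\begin{equation}\label{lighten}
\sum_k\int_{\cS_k}\cE_{k,s}(\pi^k)\frac{ds}N\lessapprox\frac DG .
\end{equation}

We perturb $\Lambda=\Lambda_{k,s,u}$ to $\Lambda'=U'U^{-1}(\Lambda+z)$, where $U'=U(\beta',c',F'(s))$ and
\begin{equation*}
|\beta'-\beta|\le\frac\tau{R^3},\qquad\Big|\log\frac{c'}c\Big|\le\frac{R^2}{1000\,T},\qquad z\in\Big[-\frac\tau R,\frac\tau R\Big]\times[-\tau,\tau].
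\end{equation*}
This perturbation is $O(\tau)$-small. Let $\cN^+(\Lambda)=\rho+\#(\Lambda\cap\{|x|\le3R,|h|\le2\Theta^2\})$. By Lemma \ref{stable}, $|Z(\Lambda)-Z(\Lambda')|\lesssim\Theta\tau\cN^+(\Lambda)$ and $\cN(\Lambda')\le\cN^+(\Lambda)$. If $|Z|>\tau\cN$, then $|Z|\le|Z|^6(\tau\cN)^{-5}\le\tau^{-5}\rho^{-5/2}\cF^{1/2}$. Therefore
\begin{equation}\label{split}
|Z(\Lambda)|\lesssim\Theta^{-5}\cN^+(\Lambda)+\tau^{-5}\rho^{-5/2}\cF(\Lambda')^{1/2}.
\end{equation}
By Lemma \ref{frame}, $\int_{\cS_k}\cN^+(\Lambda_{k,s,u})\,ds/N\lesssim\rho+\rho\frac GNr^+(d_k+u)$. So the first term of \eqref{split} is allowed by \eqref{goal}.

We average the second term over $z$, $\beta'$ and $\log c'$. We have $\Lambda'=U'(\zet^2+w)$ with $w=U^{-1}z-q-u\be$. When $z$ is uniformly distributed and $u$ is distributed according to $\pi^k$, the point $w\in\er^2/\zet^2$ has a density whose squared $L^2$ norm is at most $\tau^{-2}LR\,\cE_{k,s}(\pi^k)$. Hence
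\begin{equation}\label{fibre}
\operatorname{Av}_z\int\cF(\Lambda')^{1/2}d\pi^k(u)\lessapprox\big(LR\,\cE_{k,s}(\pi^k)\big)^{1/2}\,\overline\cF(U')^{1/2},
\end{equation}
where $\overline\cF(U')=\int_{\er^2/\zet^2}\cF(U'(\zet^2+w))\,dw$. We claim that
\begin{equation}\label{base}
\sum_k\int_{\cS_k}\operatorname{Av}_{\beta',c'}\overline\cF(U')\frac{ds}N\lessapprox RT^{1/2}D\ \EE\,\cF .
\end{equation}

First, the map $(k,s,\beta',c')\mapsto U'$ is injective. Indeed, the curves $P=d_k$ are homothetic, so at points with a given slope $c$ is proportional to $d_k^{-1/(3\alpha)}$. The ranges of $c'$ for different $k$ are therefore disjoint.

Next, Haar measure of $SL_2(\er)$, transported by scaling to matrices of determinant $L$, is $dU=Lc^{-3}d\beta\,dc\,d\varsigma$. We have $ds/N\approx D\,d\varsigma$ and $Lc^{-2}\approx DT^{1/2}$. So the left side of \eqref{base} is $\lesssim\tau^{-1}RT^{1/2}\int_{\mathcal U}\overline\cF\,dU$, where
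\begin{equation*}
\mathcal U=\{U(\beta,c,\varsigma):|\beta|\lesssim T^{-1/2},\ c\approx T^{1/2}/N,\ |\varsigma-1|\lesssim1/D\}.
\end{equation*}

Finally, let $U_1,U_2\in\mathcal U$. In the integer coordinates $(n,m-n)$ the map $U_1^{-1}U_2$ has the matrix
\begin{equation*}
\begin{pmatrix}1&0\\ \varsigma_1-1&1\end{pmatrix}
\begin{pmatrix}\frac{c_2}{c_1}&\frac{(\beta_2-\beta_1)L}{c_1c_2}\\0&\frac{c_1}{c_2}\end{pmatrix}
\begin{pmatrix}1&0\\1-\varsigma_2&1\end{pmatrix}
=\begin{pmatrix}O(1)&O(D)\\O(1/D)&O(1)\end{pmatrix}.
\end{equation*}
As $D\gtrsim1$, there are $O(D)$ integer matrices of this form. Thus each lattice equals $U_1\zet^2$ for $O(D)$ matrices $U_1\in\mathcal U$, and $\int_{\mathcal U}\overline\cF\,dU\lesssim D\,\EE\,\cF$. This proves \eqref{base}.

We use the Cauchy--Schwarz inequality in \eqref{fibre}, followed by \eqref{lighten}, \eqref{base} and Lemma \ref{mean}. The second term of \eqref{split} contributes to \eqref{light}
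\begin{equation}\label{crux}
\lessapprox\rho^{-5/2}\Big(\frac{LRD}G\Big)^{1/2}\big(RT^{1/2}D\rho\big)^{1/2}
=\rho\Big(\frac{L^7D^2T^{1/2}}{GR^4}\Big)^{1/2}\lessapprox\rho\Big(\frac{TG^8}{N^5}\Big)^{1/2}.
\end{equation}
Now $TG^8/N^5\lesssim G^9/N^4\le N^{9\alpha-13}$, which is a negative power of $N$. So for small $\epsilon$ the contribution is $\lesssim\Theta^{-2}\rho$. Integration in $z_2$ gives the factor $\|\pi_2\|$, and \eqref{goal} follows.
\end{proof}

We can now prove the averaged asymptotic formula.

\begin{lemma}\label{main}
Let $G=N^{\alpha-1}$, $A\ge1$, and let $\pi_1,\pi_2$ be $AG$-admissible. Then
\begin{equation*}
|\langle E_\Phi;\pi_1,\pi_2\rangle|\lesssim\big(A^{-1}+N^{-\epsilon}\big)\frac NG(\|\pi_1\|+\|\pi_2\|).
\end{equation*}
If $W(t_1,t_2)=0$ for $|t_1-t_2|\le\frac14$, the term $A^{-1}$ can be omitted.
\end{lemma}
\begin{proof}
Write $\mathcal B=\frac NG(\|\pi_1\|+\|\pi_2\|)$. Let $r_\kappa(d)$ be the number of integer points $p\in[N/\kappa,\kappa N]^2$ with $|P(p)-d|\le1$. Let $\cD(\kappa)$ be the least constant such that $\langle r_\kappa;\pi_1,\pi_2\rangle\le\cD(\kappa)\mathcal B$ for all positive $G$-admissible measures. Trivially $\cD(\kappa)\lesssim N^2$. We first show that
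\begin{equation}\label{boot}
|\langle E_\Phi;\pi_1,\pi_2\rangle|\lesssim\big(A^{-1}+N^{-\epsilon}(1+\cD(2\kappa))\big)\mathcal B .
\end{equation}

Let $T_0=(N/(G\Theta))^2$. We split $E_\Phi$ into a part supported in $|d|\le2T_0$ and parts $\vartheta(\pm d/T)E_\Phi(d)$ with dyadic $T>T_0$. By Lemma \ref{vdc} and admissibility, the first part contributes $\lesssim(A^{-1}+\Theta^{-1})\mathcal B$. If $W$ vanishes near the diagonal, then $E_\Phi(d)$ is negligible unless $|d|\approx NG$, and the term $A^{-1}$ does not appear.

For the other parts we may assume $T\lesssim NG$, by the decay of $\Phi$, and $d>0$, by symmetry. Let $J\ge1$ be the least integer with $2^{-3J/2}T^{1/2}G/N\le1/\Theta$. A Littlewood--Paley decomposition gives
\begin{equation*}
\Phi(z)=\sum_{j=0}^J2^{-j}\Phi_j(2^{-j}z),
\end{equation*}
where the $\Phi_j$ have Schwartz seminorms $\lesssim1$, and $\widehat{\Phi_j}=0$ on $[-\frac12,\frac12]$ for $j<J$. In the $j$-th term we dilate the variable $d$ by $2^{-j}$. This replaces $G,T$ by $G_j=2^{-j}G$, $T_j=2^{-j}T$, and the dilated measures are $G_j$-admissible. Note that $G_j\ge N^{1/4}$ for all $j\le J$.

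For $j=J$ we have $T_J^{1/2}\approx N/(G_J\Theta)$, so $T_J\ge N$. By Lemma \ref{vdc} this term contributes $\lesssim\Theta^{-1}\mathcal B$. For $j<J$ the integral \eqref{volume} is $O(G_j^{-2})$, because $\int\Phi_j=0$, and Lemma \ref{osc} applies to the sum. In the original variable, the function $r^+$ of that lemma is dominated by $O(2^j\Theta^3)$ translates of $r_{2\kappa}$. Admissibility is invariant under translations, so this term contributes $\lesssim\Theta^{-2}(1+\cD(2\kappa))\mathcal B$. There are $O(\log^2N)$ pairs $(T,j)$, and \eqref{boot} follows.

Apply \eqref{boot} with $A=1$, with $2\kappa$ in place of $\kappa$, and with $W$, $\Phi$ majorizing the indicators of $[1/\kappa,\kappa]^2$ and $[-1,1]$. Together with \eqref{volume} this gives $\cD(\kappa)\lesssim1+N^{-\epsilon}\cD(4\kappa)$. After $\lceil2/\epsilon\rceil$ iterations the trivial bound yields $\cD(\kappa)\lesssim1$. We insert this in \eqref{boot}.
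\end{proof}

From now on $C$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $\phi$.

\begin{lemma}\label{block}
There are $\epsilon_1,\epsilon_2\in(0,1)$ with the following property. Let $1\le A\le M$. For dyadic $N\in[M^{1-\epsilon_1},M]$ let $g_N\in\ell^1$ satisfy $0\le g_N\le N/A$ and $\sum_Ig_N\le10N^\alpha$ for all intervals $I$ of length $N^\alpha$. Then
\begin{equation*}
\Big|\Big\{x\in\zet:\max_B\Big|\sum_{N\le B}(\mu_N-\sigma_N)*g_N(x)\Big|>CA^{-\epsilon_2}\Big\}\Big|\le CA^{-\epsilon_2}\sum_N\|g_N\|_{\ell^1}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $t=A^{-\epsilon_2}$ and $\Gamma=\sum_N\|g_N\|_{\ell^1}$. We will have $\epsilon_2\le\epsilon_1\le1/8$. For bounded $A$ the lemma follows from Chebyshev's inequality, so we assume that $t$ is small.

We first remove the integer part. Choose smooth $\Xi^\pm\ge0$, supported in $[-2,2]$, with $\int\Xi^\pm=1+O(t^2)$ and $j$-th derivatives $O_j(t^{-2j})$, such that $\Xi^-(z')\le1_{(-1,0]}(z)\le\Xi^+(z')$ whenever $|z-z'|\le t^2$. For real $x$ let
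\begin{gather*}
u_N^\pm(x)=\sum_yg_N(y)\sum_m\frac{\phi(m/N)}m\,\Xi^\pm(x-y-m^\alpha),\\
v_N(x)=\sum_yg_N(y)\sigma_N(x-y),\qquad X_N^\pm=u_N^\pm-v_N*\Xi^\pm .
\end{gather*}
Then
\begin{equation}\label{sandwich}
u_N^-(x')\le\mu_N*g_N(x)\le u_N^+(x')\qquad\text{for }x\in\zet,\ |x'-x|\le t^2 .
\end{equation}

Next we reduce the number of values of $B$. Partition $\er$ into intervals $J$ of length $M^{\alpha-4\epsilon_1}$, with centres $x_J$, and put $\beta_N=v_N(x_J)\ge0$. We discard those $J$ for which
\begin{equation*}
\sum_N\int_{3J}|v_N'|>t\qquad\text{or}\qquad\sum_N\beta_N>\frac1t .
\end{equation*}
We have $|J|\sum_N\|v_N'\|_{L^1}\le CM^{-2\epsilon_1}\Gamma\le Ct^2\Gamma$ and $\sum_N\|v_N\|_{L^1}\le C\Gamma$. So the discarded intervals contain at most $Ct\Gamma$ integers. For a remaining $J$, both $\sum_N|v_N-\beta_N|$ and $\sum_N|v_N*\Xi^\pm-\beta_N|$ are $O(t)$ on $2J$.

Consider the segments $\cI=\{N:N\le B\}$. For each integer $j$ select the shortest and the longest segment with $\sum_{\cI}\beta_N\in[jt,(j+1)t)$, if there is one. This selects $O(t^{-2})$ segments. Every $\cI$ lies between selected segments $\cI^-\subset\cI^+$ with $\sum_{\cI^+\setminus\cI^-}\beta_N\le t$. By \eqref{sandwich} and positivity, for $x\in J\cap\zet$ and $|x'-x|\le t^2$,
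\begin{equation*}
\sum_{\cI^-}X_N^-(x')-Ct\le\sum_{\cI}(\mu_N-\sigma_N)*g_N(x)\le\sum_{\cI^+}X_N^+(x')+Ct .
\end{equation*}
If the maximum in the lemma exceeds $(C+1)t$ at $x$, then at each such $x'$ one of the selected sums exceeds $t$ in modulus. Let $w_J(x)=\chi((x-x_J)/(4|J|))$. We use Chebyshev's inequality and expand the squares. The number of such $x$ is at most
\begin{equation}\label{square}
Ct^{-6}\sum_\pm\Big(\sum_N\|X_N^\pm\|_{L^2}^2+\sum_{N\ge8N'}\sum_J\Big|\int w_JX_N^\pm X_{N'}^\pm\Big|\Big).
\end{equation}

We drop the sign and fix $N\ge N'$. Cut $g_N$ and $g_{N'}$ into pieces supported on intervals of length $N^\alpha$. Each piece interacts with $O(1)$ other pieces and with $O(M^{4\epsilon_1})$ intervals $J$. Let $g,g'$ be two pieces, and let $X,X'$ be the corresponding parts of $X_N,X_{N'}$. Let $\upsilon$ be counting measure on $\zet$ minus Lebesgue measure. Then $\int e(\xi x)X(x)X'(x)\,dx$ equals
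\begin{equation*}
\frac1{N^2}\sum_{y,y'}e(\xi y)g(y)g'(y')\iint W\Big(\frac nN,\frac mN\Big)\Phi\big(m^\alpha-n^\alpha-(y'-y)\big)\,d\upsilon(m)\,d\upsilon(n),
\end{equation*}
where
\begin{equation*}
W(t_1,t_2)=\frac{\phi(t_1N/N')\phi(t_2)e(\xi N^\alpha t_2^\alpha)}{t_1t_2},\qquad\Phi(z)=\int e(\xi x)\Xi(x)\Xi(x+z)\,dx .
\end{equation*}
These functions satisfy the assumptions of Section 2 with $\kappa=4(N/N')t^{-1}(1+|\xi|N^\alpha)$ and $G=N^{\alpha-1}$.

The double integral differs from $E_\Phi(y'-y)$ by two mixed terms, in which one variable is integrated against Lebesgue measure and the other against $\upsilon$. Do the Lebesgue integration first, taking the argument of $\Phi$ as the new variable. The result is a function of the other variable with $j$-th derivative $\lesssim G^{-1}N^{-j}$. So the mixed terms are $\lesssim1/G$.

After division by $CN^\alpha$, both $g'$ and $e(\xi\,\cdot)g$ are $AG$-admissible measures. Lemma \ref{main} gives
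\begin{equation*}
\Big|\int e(\xi x)X(x)X'(x)\,dx\Big|\le C\kappa^C\big(A^{-1}1_{N<8N'}+N^{-\epsilon}\big)(\|g\|_{\ell^1}+\|g'\|_{\ell^1}).
\end{equation*}
For $N=N'$ we use this with $\xi=0$. For $N\ge8N'$ we integrate it against $|\widehat{w_J}(\xi)|$. It follows that \eqref{square} is at most
\begin{equation*}
Ct^{-C}\big(A^{-1}+M^{C\epsilon_1-\epsilon}\log M\big)\Gamma,
\end{equation*}
with exponents $C$ independent of $\epsilon_1$ and $\epsilon_2$. For small $\epsilon_1$ the bracket is $O(A^{-\epsilon/2})$, since $A\le M$. For small $\epsilon_2$ the whole expression is then $O(t\Gamma)$.
\end{proof}

\section{Proof of Theorem \ref{theorem}.}

We may assume $f\ge0$. By homogeneity it is enough to estimate $|\{H_M^*f>C\}|$ for one large constant $C$. Let $\{Q\}$ be the maximal dyadic intervals of $\zet$ on which the mean of $f$ exceeds $1$. These means are at most $2$, $f\le1$ outside $\bigcup Q$, and $\sum|Q|\le\|f\|_{\ell^1}$.

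Let $f_N$ be the restriction of $f$ to $\{f\le N\}\setminus\bigcup_{|Q|>N^\alpha}Q$. The functions $f_N$ increase with $N$, and $\sum_If_N\le10N^\alpha$ if $I$ has length $N^\alpha$. We have $\mu_N*f=\mu_N*f_N$ and $\check\mu_N*f=\check\mu_N*f_N$ for all $N$ outside the set
\begin{equation}\label{exc}
\bigcup_Q9Q\ \cup\ \bigcup_y\bigcup_{N<f(y)}(y\pm\operatorname{supp}\mu_N).
\end{equation}
This set has $O(\|f\|_{\ell^1})$ points, because $|\operatorname{supp}\mu_N|\le2N$. We write $\mu_N=\sigma_N+(\mu_N-\sigma_N)$ and treat the two parts separately. All sums below run over $M^\theta\le N\le M$.

\medskip\noindent{\bf The smooth part.}
Let $k_N=\sigma_N-\check\sigma_N$. We claim that, with $C$ independent of the range of $N$,
\begin{equation}\label{smooth}
\Big|\Big\{\max_B\Big|\sum_{N\le B}k_N*f_N\Big|>1\Big\}\Big|\le C\|f\|_{\ell^1}.
\end{equation}
Let $\bar f_N$ and $\bar f$ be obtained from $f_N$ and $f$ by taking the mean on each $Q$. Then $\bar f_N$ increases with $N$, and $0\le\bar f_N\le\bar f\le2$. By the smoothness of $k_N$,
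\begin{equation*}
\sum_N\|k_N*(f_N-\bar f_N)\|_{\ell^1}\le C\sum_Q\sum_{N^\alpha\ge|Q|}\frac{|Q|}{N^\alpha}\|f1_Q\|_{\ell^1}\le C\|f\|_{\ell^1}.
\end{equation*}
Put $Y=\sum_Nk_N*\bar f_N$. Summation by parts in $N$ gives, for $g\in\ell^2$,
\begin{equation*}
|\langle Y,g\rangle|\le\Big\langle\bar f,\ \max_B\Big|\sum_{N\ge B}k_N*g\Big|\Big\rangle\le C\|\bar f\|_{\ell^2}\|g\|_{\ell^2}.
\end{equation*}
Here we used the classical $\ell^2$ bound for maximal truncations of the odd Calder\'on--Zygmund kernel $\sum k_N$. Thus $\|Y\|_{\ell^2}^2\le C\|f\|_{\ell^1}$.

Let $a_B$ be the multiple of $\chi(\cdot/B^\alpha)$ with sum $1$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. We have $|k_N-a_B*k_N|*\bar f\le C(B/N)^\alpha\mathcal M\bar f$ for $N>B$, and $|a_B*k_N|*\bar f\le C(N/B)^\alpha\mathcal M\bar f$ for $N\le B$. Therefore
\begin{equation*}
\Big|\sum_{N>B}k_N*\bar f_N-a_B*Y\Big|\le C\mathcal M\bar f .
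\end{equation*}
So $\max_B|\sum_{N\le B}k_N*\bar f_N|\le C\mathcal MY+C\mathcal M\bar f$, and \eqref{smooth} follows from Chebyshev's inequality.

\medskip\noindent{\bf The rough part.}
By reflection it is enough to consider $\mu_N-\sigma_N$. For dyadic $A\ge1$ let $f_{N,A}$ be the restriction of $f_N$ to $\{N/(2A)<f\le N/A\}$ if $A<N$, and to $\{f\le1\}$ if $A=N$. Put $f_{N,A}=0$ if $A>N$. Then
\begin{equation}\label{heights}
f_N=\sum_Af_{N,A},\qquad f_{N,A}\le N/A,\qquad\sum_Nf_{N,A}\le f .
\end{equation}
Let $T_A=\max_B|\sum_{N\le B}(\mu_N-\sigma_N)*f_{N,A}|$. By \eqref{heights}, $\|T_A\|_{\ell^1}\le C\|f\|_{\ell^1}$.

Split the range of $N$ into $n\le C\log(2/\theta)$ blocks, the $j$-th one contained in $[M_j^{1-\epsilon_1},M_j]$, where $M_j=M^{(1-\epsilon_1)^j}$. Blocks with $M_j<A$ do not contribute to $T_A$. To the others we apply Lemma \ref{block}. By \eqref{heights}, $T_A\le CnA^{-\epsilon_2}$ outside a set of at most $CA^{-\epsilon_2}\|f\|_{\ell^1}$ points.

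Let $A_0=n^{1/\epsilon_2}$. Then $\sum_{A>A_0}T_A\le C$ outside a set of at most $C\|f\|_{\ell^1}$ points. For the remaining $A$ we use the $\ell^1$ bound:
\begin{equation*}
\Big|\Big\{\sum_{A\le A_0}T_A>1\Big\}\Big|\le C\log(2A_0)\|f\|_{\ell^1}\le C\log\log\frac{16}\theta\cdot\|f\|_{\ell^1}.
\end{equation*}
This completes the proof. \qed

\medskip\noindent{\bf Remark.}
It is natural to expect Theorem \ref{theorem} for all $1<\alpha<2$. We have not proved this. The value $13/9$ comes from \eqref{crux}, which gives no saving when $T\approx NG$ and $G\ge N^{4/9}$.

\begin{proof}[Proof of Corollary \ref{ergodic}]
Apply Lemma \ref{block} with $M=N$ to the single function $f_{N,A}$, and sum over all $N$ and $A$ using \eqref{heights}. Outside a set of at most $C\|f\|_{\ell^1}$ points we get
\begin{equation}\label{single}
|(\mu_N-\sigma_N)*f_{N,A}|\le CA^{-\epsilon_2}\qquad\text{for all }N,A .
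\end{equation}
Outside this set and the set \eqref{exc} we have $\sup_N\mu_N*f\le C\mathcal Mf+C$. Hence $\sup_N\mu_N*|f|$ is of weak type $(1,1)$. If $\phi$ is chosen so that $\sum_N\phi(m/N)=1$ for $m\ge1$, this operator dominates the one in the corollary, up to a constant. Convergence for $f\in L^2$ is proved in \cite{BKQW}. It extends to $L^1$ by the maximal inequality and Calder\'on's transference principle \cite{Cal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{restricted}]
Let $f$ be a positive multiple of the indicator of a finite set. For each $A$ there is at most one $N$ with $f_{N,A}\ne0$. So \eqref{single} gives $\sum_N|(\mu_N-\sigma_N)*f_N|\le C$ outside a set of at most $C\|f\|_{\ell^1}$ points, and the same holds for the reflected kernels. It remains to remove the set \eqref{exc} and to use \eqref{smooth}, which is uniform in the range of $N$.
\end{proof}

\begin{thebibliography}{BKQW}
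\bibitem[BI]{BI} E. Bombieri, H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 13 (1986), 449--472.
\bibitem[BKQW]{BKQW} M. Boshernitzan, G. Kolesnik, A. Quas, M. Wierdl, \emph{Ergodic averaging sequences}, J. Anal. Math. 95 (2005), 63--103.
\bibitem[BDG]{BDG} J. Bourgain, C. Demeter, L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.
\bibitem[BCK]{BCK} W. Burstein, L. Catani, B. Krause, \emph{Pointwise convergence of random ergodic averages at the $L^1$ endpoint}, arXiv:2610.04106.
\bibitem[Ca]{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968), 349--353.
\bibitem[C]{C} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. 128 (1988), 19--42.
\bibitem[DGW]{DGW} C. Demeter, L. Guth, H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. 30 (2020), 989--1062.
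\bibitem[EM]{EM} N. Elkies, C. McMullen, \emph{Gaps in $\sqrt n$ mod $1$ and ergodic theory}, Duke Math. J. 123 (2004), 95--139.
\bibitem[GLYZ]{GLYZ} S. Guo, Z. K. Li, P.-L. Yung, P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998.
\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.
\bibitem[H]{H} M. N. Huxley, \emph{Exponential sums and lattice points III}, Proc. London Math. Soc. 87 (2003), 591--609.
\bibitem[IM]{IM} H. Iwaniec, C. J. Mozzochi, \emph{On the divisor and circle problems}, J. Number Theory 29 (1988), 60--93.
\bibitem[KS]{KS} B. Krause, Y.-C. Sun, \emph{Quantitative convergence for sparse ergodic averages in $L^1$}, arXiv:2504.12510.
\bibitem[M]{M} M. Mirek, \emph{Weak type $(1,1)$ inequalities for discrete rough maximal functions}, J. Anal. Math. 127 (2015), 247--281.
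\bibitem[PZ]{PZ} M. Paluszy\'nski, J. Zienkiewicz, \emph{On maximal function of discrete rough truncated Hilbert transforms}, arXiv preprint, December 2021.
\bibitem[PZ1]{PZ1} M. Paluszy\'nski, J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for inverses of discrete rough singular integral operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019), 679--704.
\bibitem[PZ2]{PZ2} M. Paluszy\'nski, J. Zienkiewicz, \emph{On inverses of discrete rough Hilbert transforms}, Colloq. Math. 164 (2021), 305--325.
\bibitem[PS]{PS} M. Pramanik, A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.
\bibitem[RS]{RS} O. Robert, P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. 591 (2006), 1--20.
\bibitem[UZ]{UZ} R. Urban, J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for a class of discrete rough maximal functions}, Math. Res. Lett. 14 (2007), 227--237.
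\bibitem[W]{W} Hongliang Wang, \emph{Poissonian correlations for $\alpha n^\theta$ and lattice points. I. Pair correlation}, arXiv:2612.25338.
\end{thebibliography}
\end{document}
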